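\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{THM}{Theorem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ol}{\mathcal{O}}
\newcommand{\W}{\mathcal{W}}

\title[Logarithmic affine structures and quadratures]{Logarithmic affine structures, quadratures and normal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of the Lizarbe--Loray normal forms for logarithmic affine structures on complex surfaces. One eigenvector of the local monodromy reduces the problem to quadratures. The argument applies at every smooth point of the polar divisor.
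\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a smooth complex surface. An affine structure on $S$, that is, an atlas whose changes of charts are affine maps of $\C^2$, is the same thing as a flat and torsion-free connection $\nabla$ on $T_S$. The components of the charts are {\bf affine functions}, i.e. solutions of $\nabla du=0$. The differentials of affine functions are the {\bf horizontal} $1$-forms. Locally, they form a vector space $V=\C\langle\omega_0,\omega_\infty\rangle$ with $\omega_0\wedge\omega_\infty$ nowhere zero. This space determines the structure, and we record it as a pencil $\omega_t=\omega_0+t\omega_\infty$.

Now let $\nabla$ be meromorphic, still flat and torsion-free, with polar divisor $D$. It is called a {\bf logarithmic affine structure} when its matrix $\theta$ in a holomorphic frame, as well as $d\theta$, has at most simple poles (see \cite{Deligne}). The horizontal forms are then multivalued around $D$. Our purpose is to give a simpler proof of their classification by Lizarbe and Loray \cite[Theorem 1]{LL}.

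\begin{THM}\label{T:main}
Let $\nabla$ be a logarithmic affine structure on $S$. Near any smooth point of its polar divisor $D$, one can find coordinates $(x,y)$ centered at this point, with $D=\{y=0\}$, in which the pencil of horizontal forms is one of the following:
\begin{enumerate}
\item $\omega_t= dx + ty^{\nu}dy$, with $\nu\in \C^*$;
\item $\omega_t= dx + t\left(\frac{dy}{y^{n}}+\frac{dy}{y}\right)$, with $n\in \Z_{>1}$;
\item $\omega_t= dx -y^n\ln(y)dy+ ty^ndy$, with $n\in \Z_{\ge0}$;
\item $\omega_t= \frac{dy}{y^n}+(c-x)\frac{dy}{y}-\ln(y)dx+ tdx$, with $n\in\Z_{>1}$ and $c\in\{0,1\}$, or with $(n,c)=(1,0)$.
\end{enumerate}
\end{THM}

This statement differs from \cite[Theorem 1]{LL} in two respects. It holds at every smooth point of $D$, and not only at generic ones. It also includes the pair $(n,c)=(1,0)$ in the last family. That model is obtained in \cite[Lemma 3.12]{LL} but is missing from the introduction of that paper; we check in Section \ref{ss:monodromy} that it cannot be omitted.

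Lizarbe and Loray apply their classification to parallelizable webs, whose definition is recalled in Section \ref{S:webs}. We recover this result \cite[Theorem 2]{LL} as well.

\begin{THM}\label{T:webs}
Let $\W$ be a logarithmic parallelizable $d$-web on $S$, with $d\ge3$. Near any smooth point of its discriminant, and in suitable coordinates, $\W$ is a superposition of members of one of the pencils
\begin{enumerate}
\item $\{(dx)^q+ty^p(dy)^q=0\}_{t\in\PP^1}$,
\item $\{y^p(dx)^q+t(dy)^q=0\}_{t\in\PP^1}$,
\item $\{y^{n+1}dx+t(1+y^n)dy=0\}_{t\in\PP^1}$,
\end{enumerate}
where $n,p,q$ are positive integers and $\gcd(p,q)=1$.
\end{THM}

The proof of Theorem \ref{T:main} in \cite{LL} goes through a Riccati foliation on $\PP(T_S)$. It treats four configurations of foliations when the monodromy is semi-simple, and two more when it is parabolic. It relies on two normal form theorems for pairs of tangent foliations, on the gauge classification of logarithmic Riccati equations, and on the Briot--Bouquet theorem.

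The closest other work is that of Couwenberg, Heckman and Looijenga, who had already described the developing map of a logarithmic degeneration in any dimension \cite[Lemma 1.4 and Proposition 1.10]{CHL}. They start from a structure result for the whole space of flat sections of a logarithmic connection \cite[Lemma 1.12]{CHL}. When the trace of the residue is not an integer, de Borbon \cite[Theorem 4.1]{dB} derives model (1), again in any dimension, from the non-resonant gauge normal form.

The proof below needs no normal form for linear systems, Riccati equations or pairs of foliations. We take a single eigenvector of the monodromy, whatever its Jordan type, and adapt one coordinate to it. The equations for affine functions then become triangular. We integrate them, and the logarithms in the models are simply primitives of $1/y$. Beyond basic complex analysis, the tools are Gr\"onwall's inequality, the flow-box theorem and the implicit function theorem. Two ideas are borrowed from \cite{LL}. One is the alternative between a tangent and a transverse foliation, which is used there for parabolic monodromy. The other is the implicit equation \eqref{eq:implicit}, which appears in \cite[Lemmas 3.2 and 3.12]{LL}.

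Section \ref{S:equations} sets up the equations and finds the first horizontal form. Section \ref{S:classification} computes the second one and proves Theorem \ref{T:main}. Section \ref{S:webs} deals with webs.

\section{Affine functions and horizontal forms}\label{S:equations}

Fix a smooth point of $D$. We denote by $\Ol$ the ring of holomorphic germs at this point, and by $\Ol^*$ its group of units. Coordinates $(x,y)$ centered at the point are {\bf adapted} if $D=\{y=0\}$. Multivalued functions, such as affine functions, $\ln y$ and $y^\lambda=e^{\lambda\ln y}$, are holomorphic functions on the universal cover of $U\setminus D$. Here $U$ is a bidisc, which we shrink when needed.

\subsection{The equations}

In adapted coordinates, the logarithmic condition says that $\theta=A\,dx+B\frac{dy}{y}$ with $A,B$ holomorphic. Thus the three vector fields
$$\nabla_{\partial_x}\partial_x,\qquad \nabla_{\partial_x}\partial_y=\nabla_{\partial_y}\partial_x,\qquad y\nabla_{\partial_y}\partial_y$$
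are holomorphic. Write them as $a_i\partial_x+b_i\partial_y$ with $a_i,b_i\in\Ol$, for $i=1,2,3$. A function $u$ is affine if and only if
\begin{equation}\label{eq:E}
\left\{\begin{aligned}
u_{xx}&=a_1u_x+b_1u_y,\\
u_{xy}&=a_2u_x+b_2u_y,\\
y\,u_{yy}&=a_3u_x+b_3u_y.
\end{aligned}\right.
\end{equation}
Since $\nabla$ has a pole along $D$, the germs $a_3,b_3$ are not both divisible by $y$. All of this holds in any adapted coordinates, and $a_i,b_i$ will always refer to the coordinates currently in use.

The first lemma says that $D$ is totally geodesic (compare \cite[Lemma 1.4]{CHL}).

\begin{lemma}\label{L:geodesic}
We have $b_1\in y\Ol$.
\end{lemma}

\begin{proof}
Differentiate the first equation of \eqref{eq:E} in $y$ and the second one in $x$, and subtract. After substituting for $u_{xx}$ and $u_{xy}$, we are left with
$$b_1u_{yy}=\alpha u_x+\beta u_y,$$
where $\alpha,\beta\in\Ol$ do not depend on the affine function $u$. At any point outside $D$, the value of $(u_x,u_y)$ can be chosen freely. Comparison with the third equation therefore gives $b_1a_3=y\alpha$ and $b_1b_3=y\beta$. As $y$ does not divide both $a_3$ and $b_3$, it divides $b_1$.
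\end{proof}

\subsection{One horizontal form}

The growth estimate in the next proof is the classical one for Fuchsian systems (see \cite[\S16]{IY}).

\begin{prop}\label{P:oneform}
In suitable adapted coordinates, one of the following forms is horizontal:
\begin{itemize}
\item $dx$ (transverse case);
\item $y^\mu g(y)dy$, for some $\mu\in\C$ and $g\in\Ol^*$ (tangent case).
\end{itemize}
\end{prop}

\begin{proof}
Let $\omega\in V$ be an eigenvector of the monodromy around $D$, with eigenvalue $e^{2\pi i\mu}$. Then $\omega=y^\mu(Pdx+Qdy)$, where $Z=(P,Q)$ is single-valued on $U\setminus D$. For a primitive of $\omega$, system \eqref{eq:E} reads
\begin{align}
P_x&=a_1P+b_1Q, & Q_x&=a_2P+b_2Q,\label{eq:Zx}\\
yP_y&=-\mu P+y(a_2P+b_2Q), & yQ_y&=a_3P+(b_3-\mu)Q.\label{eq:Zy}
\end{align}
By \eqref{eq:Zy}, there is a positive integer $N$ such that $\|yZ_y\|\le N\|Z\|$ on a small bidisc $|x|,|y|\le\rho$, outside $D$. Gr\"onwall's inequality along the rays $y=y_0e^{-\tau}$, with $|y_0|=\rho$ and $\tau\ge0$, shows that $y^NZ$ is bounded. Hence $y^NZ$ is holomorphic. After shifting $\mu$ by an integer, we may assume that $P,Q\in\Ol$ and $Z|_D\not\equiv0$.

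Suppose that $P(0)\neq0$. The first equation of \eqref{eq:Zy}, evaluated at the origin, gives $\mu=0$. So $\omega$ is a closed holomorphic form, and its primitive vanishing at the origin can be taken as the coordinate $x$.

Suppose that $P(0)=0$. By Lemma \ref{L:geodesic}, we have $P_x=a_1P$ along $D$, so $P|_D\equiv0$. Then $Q|_D$ is a non-zero solution of $Q_x=b_2Q$, so $Q(0)\neq0$. Thus $Pdx+Qdy$ defines a regular foliation having $D$ as a leaf. By the flow-box theorem, we can choose the adapted coordinate $y$ to be a first integral of this foliation. Then $\omega=y^\mu g\,dy$ with $g\in\Ol^*$, and $g_x=0$ because $\omega$ is closed.
\end{proof}

\section{Local classification by quadratures}\label{S:classification}

In both cases we shall integrate a series term by term. Let $\lambda\in\C$ and $\varphi=\sum_{j\ge0}\varphi_j(x)y^j\in\Ol$. The primitives of $y^{\lambda-1}\varphi$ with respect to $y$ are
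\begin{equation}\label{eq:primitive}
y^\lambda h+r(x)\ln y+s(x),\qquad\text{where}\quad h=\sum_{j\neq-\lambda}\frac{\varphi_j(x)}{j+\lambda}\,y^j .
\end{equation}
Here $s$ is an arbitrary holomorphic function, $r=\varphi_{-\lambda}$ if $\lambda\in\Z_{\le0}$, and $r=0$ otherwise. We have $h\in\Ol$ because the factors $1/(j+\lambda)$ are bounded. If $\varphi\in\Ol^*$, then $h(0)\neq0$ when $\lambda\neq0$, and $r(0)\neq0$ when $\lambda=0$.

\subsection{The tangent case}

\begin{lemma}\label{L:tangent}
Assume that $\omega=y^\mu g(y)dy$ is horizontal, with $g\in\Ol^*$. Then, in suitable adapted coordinates, either $dx$ is horizontal or the structure is given by model {\rm(3)}.
\end{lemma}

\begin{proof}
If $\mu=n\in\Z_{\ge0}$, then $\int_0^y\omega$ has a zero of order $n+1$, so it equals $y^{n+1}/(n+1)$ after a change of the variable $y$. In that case we may therefore assume $g=1$.

For any $\mu$, set $w=y^\mu g(y)$. Applying \eqref{eq:E} to a primitive of $\omega$ gives
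$$b_1=b_2=0\qquad\text{and}\qquad b_3=yw'/w,$$
whatever the choice of the coordinate $x$. Let $u$ be an affine function with $du\wedge\omega\neq0$, i.e. $u_x\neq0$. The first two equations of \eqref{eq:E} say that $d\ln u_x=a_1dx+a_2dy$. This closed form is holomorphic, so $u_x\in\Ol^*$. Taking $\int_0^xu_x(\xi,y)\,d\xi$ as the new coordinate $x$, we get $u=x+k(y)$ with $k$ multivalued. The third equation now becomes
$$\left(\frac{k'}{w}\right)'=\frac{a_3}{yw}=y^{-\mu-1}\,\frac{a_3}{g}.$$
In particular, $a_3$ depends only on $y$. By \eqref{eq:primitive}, we have $k'/w=y^{-\mu}h(y)+r\ln y+s$ with $r,s\in\C$. Hence the form
$$du-s\omega=dX+r\ln(y)\,\omega,\qquad\text{where}\quad X=x+\int_0^y gh\,dy,$$
is horizontal. If $r=0$, then $dX$ is horizontal and we use the coordinates $(X,y)$. If $r\neq0$, then $\mu=n\in\Z_{\ge0}$ and $\omega=y^ndy$. Dividing the above form by $-r$, we find model (3) in the coordinates $(-X/r,y)$.
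\end{proof}

\subsection{The transverse case}

\begin{lemma}\label{L:transverse}
Assume that $dx$ is horizontal. Then, in suitable adapted coordinates, the structure is given by model {\rm(1)}, {\rm(2)} or {\rm(4)}.
\end{lemma}

\begin{proof}
Applying \eqref{eq:E} to $x$ gives $a_1=a_2=a_3=0$. Let $v$ be an affine function with $dx\wedge dv\neq0$, i.e. $v_y\neq0$. The last two equations of \eqref{eq:E} say that
$$d\ln v_y=b_2\,dx+b_3\frac{dy}{y}.$$
This form is closed, so $(b_3)_x=y(b_2)_y$ and $b_3(x,0)$ is a constant $\nu$. We have $\nu\neq0$, since $y$ does not divide both $a_3$ and $b_3$. As $d\ln(y^{-\nu}v_y)$ is holomorphic, we get $v_y\in y^\nu\Ol^*$. Formula \eqref{eq:primitive} then yields
$$v=y^\lambda h+r(x)\ln y+s(x),\qquad \lambda=\nu+1.$$
The remaining equation is $v_{xx}=b_1v_y$. By Lemma \ref{L:geodesic}, it implies
\begin{equation}\label{eq:rs}
r''(x)\ln y+s''(x)\in y^\lambda\Ol.
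\end{equation}

\emph{First case: $\lambda\notin\Z_{\le0}$.} Here $r=0$ and $h(0)\neq0$. Since $y^{-\lambda}$ is not holomorphic at $0$, condition \eqref{eq:rs} forces $s''=0$. Thus $v-s(x)$ is again an affine function. It equals $Y^\lambda$, where $Y=yh^{1/\lambda}$. This is model (1) in the coordinates $(x,Y)$.

\emph{Second case: $\lambda=-m\in\Z_{\le0}$.} By \eqref{eq:rs}, the function $r''(x)\ln y$ is single-valued, so $r''=0$. Multiply $v$ and $x$ by suitable non-zero constants, and replace $h$ by $h+y^ms$. We obtain
$$v=y^{-m}h+r\ln y,\qquad r=c-\epsilon x,\qquad c,\epsilon\in\{0,1\}.$$

If $m=0$, then $r(0)\neq0$, so $c=1$ and $v=(1-\epsilon x)\ln Y$ with $Y=ye^{h/r}$. In the coordinates $(x,Y)$, this is model (1) with $\nu=-1$ if $\epsilon=0$, and model (4) with $(n,c)=(1,0)$ if $\epsilon=1$.

If $m>0$, then $h(0)\neq0$. We look for $Y=ye^z$, with $z\in\Ol$, such that $v=-\frac1mY^{-m}+r\ln Y$. This amounts to
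\begin{equation}\label{eq:implicit}
-\tfrac1m e^{-mz}+r\,y^mz=h.
\end{equation}
At $x=y=0$, this equation has a solution $z_0$ because $h(0)\neq0$, and the $z$-derivative of its left-hand side there is $e^{-mz_0}\neq0$. The implicit function theorem therefore provides $z$, and
$$dv=\frac{dY}{Y^{m+1}}+(c-\epsilon x)\frac{dY}{Y}-\epsilon\ln(Y)dx.$$
If $\epsilon=1$, this is model (4) with $n=m+1$. If $\epsilon=0$, it is model (2) with $n=m+1$ when $c=1$, and model (1) with $\nu=-m-1$ when $c=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Proposition \ref{P:oneform} and Lemma \ref{L:tangent}, either the structure is given by model (3), or $dx$ is horizontal in some adapted coordinates. In the latter case, Lemma \ref{L:transverse} applies.
\end{proof}

\subsection{Monodromy of the models}\label{ss:monodromy}

In each model we have $\omega_0\wedge\omega_\infty\in y^{\kappa}\Ol^*\,dx\wedge dy$ for some $\kappa\in\C$. This exponent depends neither on the basis of $V$ nor on the adapted coordinates. The table gives $\kappa$ and the image of $(\omega_0,\omega_\infty)$ after one turn around $D$.
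$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|}
\hline
\text{Model}&\kappa&\text{Monodromy}\\
\hline
(1)&\nu&(\omega_0,\ e^{2\pi i\nu}\omega_\infty)\\
(2)&-n&(\omega_0,\ \omega_\infty)\\
(3)&n&(\omega_0-2\pi i\,\omega_\infty,\ \omega_\infty)\\
(4)&-n&(\omega_0-2\pi i\,\omega_\infty,\ \omega_\infty)\\
\hline
\end{array}
$$
So semi-simple monodromy corresponds to models (1) and (2), and parabolic monodromy to models (3) and (4), as in \cite[Theorems 3.4 and 3.10]{LL}.

Consider now the structure with affine functions $x$ and $(1-x)\ln y$. It is logarithmic near the origin, because both functions solve \eqref{eq:E} with
$$a_1=a_2=a_3=b_1=0,\qquad b_2=\frac{1}{x-1},\qquad b_3=-1.$$
At every point of $D$ near the origin, it has parabolic monodromy and $\kappa=-1$. Only model (4) with $n=1$ has both properties, so that model is needed in Theorem \ref{T:main}, even at generic points.

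\section{Parallelizable webs with logarithmic pole}\label{S:webs}

A {\bf singular $d$-web} $\W$ is locally defined by a symmetric form $\sum_{j=0}^dA_j(dx)^{d-j}(dy)^j$ whose holomorphic coefficients have no common factor and whose discriminant is not identically zero. Away from the zero set $\Delta$ of the discriminant, it consists locally of $d$ pairwise transverse foliations. It is {\bf parallelizable} if each point of $S\setminus\Delta$ has a chart in which these foliations are families of parallel lines.

For $d\ge3$, such charts form an affine atlas. Indeed, up to linear maps, a change of charts preserves the foliations defined by $dx$, $dy$ and $dx+dy$. It thus has the form $(f(x),g(y))$ with $f'(x)=g'(y)$, and both derivatives are constant. The web is {\bf logarithmic} if this affine structure extends to a logarithmic one on $S$. The following deduction is essentially that of \cite[Section 4]{LL}.

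\begin{proof}[Proof of Theorem \ref{T:webs}]
The foliations of $\W$ are defined by $d$ pairwise independent horizontal forms. Near a point where $\nabla$ is holomorphic, these forms are holomorphic and remain pairwise independent. Their product then defines $\W$, so the point is not in $\Delta$. Hence $\Delta$ is exactly the polar set of $\nabla$, and Theorem \ref{T:main} applies at its smooth points.

The local monodromy permutes the $d\ge3$ points of $\PP(V)$ given by the web, so it acts on $\PP(V)$ with finite order. By the table above, we are in model (1) with $\nu=\pm p/q$ rational, or in model (2). In the first case, raising $dx=-ty^{\pm p/q}dy$ to the power $q$ and renaming the parameter gives the first two pencils. In the second case, let $n+1$ be the order of the pole of $\omega_\infty$. Multiplying $\omega_t$ by $y^{n+1}$ gives the third pencil.
\end{proof}

\end{document}
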